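\documentclass[leqno]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HI}{H^\infty}
\newcommand{\Hor}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries H\"ormander functional calculus on UMD lattice valued $L^p$ spaces
by a telescoping argument}
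\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a self-adjoint operator on a space $\Omega$ of homogeneous type, whose semigroup
has (generalised) Gaussian estimates, and let $Y$ be a UMD lattice.
Deleaval, Kemppainen and Kriegler proved that $A$ has an $R$-bounded H\"ormander calculus on
$L^p(\Omega;Y)$, provided that the semigroup is positive or that $A$ has an $\HI$ calculus on
this space.
We give a short proof of their theorem, with the same order of differentiation and without the
proviso.
The bilinear form of a spectral multiplier is bounded by the integral of a product of two
maximal functions, because a certain weighted $L^2$ energy decreases from each scale to the next.
A two-line pathwise inequality then gives the lattice maximal theorem that finishes the proof.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics subject classification:} 42B15, 42B25, 46E30, 47A60.\\
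{\it Key words:} spectral multipliers, UMD lattices, Gaussian estimates, maximal functions.}}

\tableofcontents

\section{Introduction}

For radial symbols, H\"ormander's multiplier theorem \cite{Ho} says that $F(-\Delta)$ is bounded
on $L^p(\R^d)$, $1<p<\infty$, as soon as the dyadic pieces of $F$, rescaled to unit size, form a
bounded set in the Sobolev space $W^\beta_2(\R)$ for some $\beta>\frac d2$.
Such functions $F$ make up the class $\Hor^\beta_2$.
Theorems of this kind are known for many self-adjoint operators $A$ whose semigroup
$T_t=\exp(-tA)$ has Gaussian decay, see \cite{Heb,DOS,Bl,KU}.
Deleaval, Kemppainen and Kriegler \cite{DKK} carried them over to Bochner spaces $L^p(\Omega;Y)$,
where $Y$ is a UMD lattice.
Their order of differentiation involves a convexity exponent $p_Y$ and a concavity exponent $q_Y$
of $Y$, through
\[
\alpha(p,p_Y,q_Y)=\max\Bigl(\frac1p,\frac1{p_Y},\frac12\Bigr)
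-\min\Bigl(\frac1p,\frac1{q_Y},\frac12\Bigr).
\]
The purpose of this article is to give a short proof of their result, in the following form.
All notions are recalled in Section \ref{sec-prelims}.

\begin{thm}
\label{thm-main}
Let $\Omega$ be a space of homogeneous type of dimension $d$, and let $A$ be a self-adjoint
operator on $L^2(\Omega)$ whose semigroup has generalised Gaussian estimates with parameters
$p_0\in[1,2)$ and $m\geq2$.
Let $Y$ be a $p_Y$-convex and $q_Y$-concave UMD lattice, where $p_0<p_Y\leq2\leq q_Y<p_0'$, such
that $Y^{p_Y}$ and $(Y')^{q_Y'}$ are UMD.
If $p\in(p_0,p_0')$ and
\[
\beta>\alpha(p,p_Y,q_Y)\cdot d+\frac12,
\]
then $A$ has a $\Hor^\beta_2$ calculus on $L^p(\Omega;Y)$, and for all finite families
$(F_k)$ and $(f_k)$,
\begin{equation}
\label{equ-square}
\Bigl\|\Bigl(\sum_k|F_k(A)f_k|^2\Bigr)^{\frac12}\Bigr\|_{L^p(\Omega;Y)}
\leq C\max_k\|F_k\|_{\Hor^\beta_2}
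\Bigl\|\Bigl(\sum_k|f_k|^2\Bigr)^{\frac12}\Bigr\|_{L^p(\Omega;Y)}.
\end{equation}
Under classical Gaussian estimates, this applies to every UMD lattice and every $p\in(1,\infty)$.
\end{thm}

Theorem \ref{thm-main} contains \cite[Theorems 1.2 and 1.3]{DKK} and their general versions
\cite[Theorems 4.10 and 4.11]{DKK}.
Those theorems assume in addition that $A$ has an $\HI$ calculus on $L^p(\Omega;Y)$, or, under
classical Gaussian estimates, that $T_t$ is lattice positive.
Here the $\HI$ calculus is part of the conclusion.
For classical Gaussian estimates, this answers the first question of \cite[Section 6]{DKK}.

The operator $A$ enters only through the next inequality, in which no lattice appears.
We write $M_{HL}$ for the Hardy--Littlewood maximal operator and
$M^r_{HL}f=(M_{HL}|f|^r)^{1/r}$.

\begin{thm}
\label{thm-bilinear}
Let $\Omega$ and $A$ be as above, let $r,s\in[p_0,2]$ and
$\beta>d(\frac1r+\frac1s-1)+\frac12$.
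For all $f=(f_1,\ldots,f_n)$ and $g=(g_1,\ldots,g_n)$ in $L^2(\Omega;\C^n)$,
\begin{equation}
\label{equ-bilinear}
\sum_{k=1}^n|\langle F_k(A)f_k,g_k\rangle|
\leq C\max_k\|F_k\|_{\Hor^\beta_2}\int_\Omega M^r_{HL}|f|\cdot M^s_{HL}|g|\,d\mu,
\end{equation}
where $|\cdot|$ is the Euclidean norm and $C$ does not depend on $n$.
\end{thm}

The idea is as follows.
Along a geometric sequence of times $t_j$, the quantity $\|T_{t_j}f\|_2^2$ decreases, and each drop
is at least $\|T_{t_j}f-T_{t_{j+1}}f\|_2^2$.
We insert the weight $(b/a)^{1/2}$, where $a$ and $b$ are maximal functions of $f$ and $g$
truncated at the current scale.
This weight does not commute with the semigroup.
However, its oscillation in space is controlled by the drop of $ab$ from one scale to the next,
so that the errors telescope too.
Theorem \ref{thm-bilinear} then follows from a Fourier expansion and the Cauchy--Schwarz inequality.

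Let us compare this with earlier work.
The proof in \cite{DKK} has four parts.
It transfers Bourgain's lattice maximal theorem \cite{Bou} to $\Omega$ by a concave function
argument.
It proves $R$-bounds for $T_z$, $\Re z>0$, from Blunck's complex time estimates \cite{Bl07} and a
lower $R$-bound for local averages.
It feeds these into the abstract multiplier theorem of Kriegler and Weis \cite{KrW}.
Finally, for positive semigroups, it obtains the $\HI$ calculus by dilation, transference and
Calder\'on--Zygmund extrapolation.
A second route to lattice valued multipliers combines weighted estimates \cite{DSY} with
extrapolation \cite{ALV,LN1}; see also \cite[Remark 4.12]{DKK}.
A third, the closest to ours, goes through sparse domination.
Bernicot, Frey and Petermichl \cite{BFP} proved sparse bounds for the holomorphic calculus when
$m=2$, and Chen \cite{Chen} for variations of spectral multipliers.
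Culiuc, Di Plinio and Ou \cite{CDO} and Lorist and Nieraeth \cite{LN2} pass from sparse bounds to
vector valued ones by means of a bilinear maximal function and Fubini's theorem.
We borrow this last step.
Its input \eqref{equ-bilinear} is weaker than a sparse bound, and can be proved directly.
We need no Calder\'on--Zygmund decomposition, stopping time, Muckenhoupt weight or previous
multiplier theorem.
Beyond textbook analysis, we quote only the three general facts
\eqref{fact-square}, \eqref{fact-power} and \eqref{fact-dyadic} of Section \ref{sec-prelims}.
None of them concerns $A$, and \cite{DKK} relies on them as well.

Several of our devices are old.
Dividing by a running maximal function and telescoping is Garsia's method for martingales
\cite{Gar}.
The control of square functions by non-tangential maximal functions goes back to Fefferman and
Stein \cite{FS}; for self-adjoint semigroups see Song and Yan \cite{SY}.
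The functions $a$ and $b$ are modelled on Peetre's maximal function \cite{Pee}.
Exponential weights are due to Davies \cite{Dav}, and the Fourier expansion in the variable $T_t$
comes from Dixmier \cite{Dix} and Hebisch \cite{Heb}.
What we believe to be new is the energy argument of Subsection \ref{subsec-energy}.

The article is arranged as follows.
Section \ref{sec-prelims} fixes the setting.
Section \ref{sec-MHL} contains a short proof of the lattice maximal theorem.
Theorems \ref{thm-bilinear} and \ref{thm-main} are proved in Section \ref{sec-main}.
Examples and some remarks follow in Sections \ref{sec-examples} and \ref{sec-concluding}.

\section{Preliminaries}
\label{sec-prelims}

We write $x\lesssim y$ if $x\leq Cy$, with $C$ depending only on the exponents and on the constants
in the hypotheses, and $x\cong y$ if also $y\lesssim x$.

\subsection{H\"ormander classes and their calculus}

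Let $\beta>\frac12$ and $0\neq\phi\in C_c^\infty(0,\infty)$.
A function $F:[0,\infty)\to\C$, continuous on $(0,\infty)$, is in $\Hor^\beta_2$ if
\[
\|F\|_{\Hor^\beta_2}=|F(0)|+\sup_{R>0}\|\phi F(R\,\cdot)\|_{W^\beta_2(\R)}<\infty .
\]
Such a function is bounded, and another choice of $\phi$ gives an equivalent norm.
For a non-negative self-adjoint operator $A$ on $L^2(\Omega)$, we define $F(A)$ by the spectral
theorem.

\begin{defi}
The operator $A$ has a $\Hor^\beta_2$ calculus on $X=L^p(\Omega;Y)$ if
$\|(F(A)\otimes\Id_Y)f\|_X\lesssim\|F\|_{\Hor^\beta_2}\|f\|_X$ for all $F\in\Hor^\beta_2$ and all
$f$ in the dense subspace $(L^2\cap L^p)(\Omega)\otimes Y$.
\end{defi}

This subspace is then invariant, so the continuous extensions, still denoted by $F(A)$, form a
bounded algebra homomorphism $\Hor^\beta_2\to B(X)$.

\begin{remark}
In \cite{DKK} the calculus is built upon the holomorphic calculus on $X$.
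For reflexive $Y$ and $1<p<\infty$, our definition implies theirs.
Indeed, the extended semigroup is bounded.
It is weakly continuous by density, hence strongly continuous.
By Cauchy's estimates, $\|F\|_{\Hor^\beta_2}\lesssim|F(0)|+\sup_{\Sigma_\omega}|F|$ for $F$ bounded
and holomorphic on $\Sigma_\omega=\{z \neq 0:|\arg z|<\omega\}$.
So the generator is sectorial of angle $0$, and its resolvents and Cauchy integrals are the
extensions of those of $A$.
In particular, it has a bounded $\HI(\Sigma_\omega)$ calculus for every $\omega\in(0,\pi)$.
\end{remark}

\subsection{UMD lattices and their powers}

As in \cite{DKK}, a UMD lattice is a Banach function space $Z$ with the Fatou property, over a
$\sigma$-finite measure space $\Omega'$, which is a UMD space.
We refer to \cite{HNVW,LT} for background.
Such a space is reflexive, and its dual $Z'$ is a UMD lattice over $\Omega'$.
The elements of $L^p(\Omega;Z)$ are regarded as functions on $\Omega\times\Omega'$.

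For $q>0$, let $Z^q=\{z:|z|^{1/q}\in Z\}$, with $\|z\|_{Z^q}=\||z|^{1/q}\|_Z^q$.
This quasi-norm is equivalent to a lattice norm exactly when $Z$ is $q$-convex, and we then pass to
such a norm without comment.
Also, $Z$ is $q$-concave exactly when $Z'$ is $q'$-convex.
Young's inequality gives H\"older's inequality
\begin{equation}
\label{equ-Holder}
\bigl\||u|^{q-1}v\bigr\|_{Z^q}\leq\|u\|_Z^{q-1}\|v\|_Z\qquad(q>1).
\end{equation}

We quote two facts on a UMD lattice $Z$.
The first is the definition of UMD combined with the Khintchine--Maurey inequality
\cite[Theorem 1.d.6]{LT}.
For $1<p<\infty$ and every finite martingale difference sequence $(d_n)$ in $L^p(\Omega;Z)$,
\begin{equation}
\label{fact-square}
\Bigl\|\sum_nd_n\Bigr\|_{L^p(\Omega;Z)}\cong
\Bigl\|\Bigl(\sum_n|d_n|^2\Bigr)^{\frac12}\Bigr\|_{L^p(\Omega;Z)}.
\end{equation}
The second is due to Rubio de Francia \cite[Theorem 4]{RdF}:
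\begin{equation}
\label{fact-power}
\text{there is $\varepsilon>0$ such that $Z^q$ is a UMD lattice for all $0<q<1+\varepsilon$.}
\end{equation}

\subsection{Spaces of homogeneous type and (generalised) Gaussian estimates}

Throughout, $(\Omega,\dist)$ is a metric space with a Borel measure $\mu$.
The closed balls $B(x,R)$ have finite positive measure $V(x,R)$, and
\[
V(x,\lambda R)\lesssim\lambda^dV(x,R)\qquad(\lambda\geq1).
\]
We put $\langle f\rangle_{r,B}=(\mu(B)^{-1}\int_B|f|^r\,d\mu)^{1/r}$, so that
$M^r_{HL}f(x)=\sup_{R>0}\langle f\rangle_{r,B(x,R)}$.
On functions of $(x,\omega')\in\Omega\times\Omega'$, maximal operators act in the variable $x$.

Call dyadic system a sequence $(\mathcal D_n)_{n\in\Z}$ of countable Borel partitions of $\Omega$
into sets of finite positive measure (cubes), each partition refining the previous one.
By Hyt\"onen and Kairema \cite[Theorem 4.1]{HK}, there are finitely many dyadic systems such that
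\begin{equation}
\label{fact-dyadic}
\text{every ball $B$ lies in a cube $Q$ of one of them, with $\mu(Q)\lesssim\mu(B)$.}
\end{equation}

In Section \ref{sec-main} we only need partitions at one scale $R>0$.
Take a maximal family of points $x_Q$ at mutual distances $>R/2$, and a Borel partition of $\Omega$
into sets $Q$ with $B(x_Q,R/4)\subseteq Q\subseteq B(x_Q,R/2)$.
We call this an \emph{$R$-partition}.
For two of its cells $Q,Q'$ we always write
\[
D=D(Q,Q')=1+\dist(x_Q,x_{Q'})/R .
\]
Each cell has diameter at most $R$, and $Q\cup Q'$ has diameter at most $DR$.
By doubling, for each $Q$ there are $\lesssim\lambda^d$ cells $Q'$ with $D\leq\lambda$, and
\begin{equation}
\label{equ-cells}
\mu(Q)\cong V(x,R)\quad(x\in Q),\qquad \mu(Q')\lesssim D^d\mu(Q),\qquad
\sup_Q\sum_{Q'}D^\kappa e^{-D}<\infty\quad(\kappa\geq0).
\end{equation}

\begin{defi}
Let $p_0\in[1,2)$ and $m\geq2$.
The semigroup $T_t=\exp(-tA)$ has generalised Gaussian estimates with parameters $p_0,m$ if, for
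some $c>0$, all $x,y\in\Omega$ and all $t=\rho^m>0$,
\begin{equation}
\label{equ-GGE}
\|1_{B(x,\rho)}T_t1_{B(y,\rho)}\|_{p_0\to p_0'}\lesssim
V(x,\rho)^{\frac1{p_0'}-\frac1{p_0}}
\exp\Bigl(-c\bigl(\dist(x,y)/\rho\bigr)^{\frac m{m-1}}\Bigr).
\end{equation}
It has classical Gaussian estimates if $T_t$ has a kernel $p_t(x,y)$ whose modulus is bounded by
the right-hand side with $p_0=1$.
\end{defi}

The $L^1\to L^\infty$ norm of an integral operator is at most the supremum of its kernel.
Hence, by doubling, classical Gaussian estimates imply \eqref{equ-GGE} with $p_0=1$.

\section{The Hardy--Littlewood lattice maximal function}
\label{sec-MHL}

The following theorem is due to Bourgain \cite{Bou} and Rubio de Francia \cite{RdF} in the Euclidean
case, and is \cite[Theorem 1.1]{DKK} in general; see \cite{KLW,VY} for related results.
We prove it with the summation by parts behind the pathwise form of Doob's inequality \cite{ABPST}.

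\begin{thm}
\label{thm-MHL}
If $Z$ is a UMD lattice and $1<p<\infty$, then $M_{HL}$ is bounded on $X=L^p(\Omega;Z)$.
\end{thm}

\begin{proof}
Let $0\leq f\in X$.
By \eqref{fact-dyadic} and the Fatou property, it suffices to consider the martingale
$f_0,\ldots,f_K$ of averages of $f$ over finitely many consecutive generations of one dyadic system,
and to bound its maximum independently of $K$.
Put $u_n=\max(f_0,\ldots,f_n)$ and $d_n=f_n-f_{n-1}$, where $u_{-1}=f_{-1}=0$.
By \eqref{fact-power}, choose $q\in(1,p)$ such that $Z^q$ is UMD.
Since $f_n=u_n$ wherever $u_n\neq u_{n-1}$, we have pointwise on $\Omega\times\Omega'$
\[
\frac{q-1}q\,u_K^q=\int_0^{u_K}v\,d(v^{q-1})
\leq\sum_{n=0}^Kf_n\bigl(u_n^{q-1}-u_{n-1}^{q-1}\bigr)
=u_K^{q-1}f_K-\sum_{n=0}^Ku_{n-1}^{q-1}d_n .
\]
The terms of the last sum are martingale differences in $X^q=L^{p/q}(\Omega;Z^q)$.
Their square function is at most $u_K^{q-1}S$, where $S=(\sum_n|d_n|^2)^{1/2}$.
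Use \eqref{fact-square} in $X^q$, then \eqref{equ-Holder}, then \eqref{fact-square} in $X$:
\[
\|u_K\|_X^q\lesssim\bigl\|u_K^{q-1}(f_K+S)\bigr\|_{X^q}
\leq\|u_K\|_X^{q-1}\|f_K+S\|_X\lesssim\|u_K\|_X^{q-1}\|f\|_X .
\]
As $\|u_K\|_X$ is finite, $\|u_K\|_X\lesssim\|f\|_X$.
\end{proof}

\section{H\"ormander functional calculus}
\label{sec-main}

In this section $A$ is self-adjoint and satisfies \eqref{equ-GGE}, and $r,s\in[p_0,2]$ are fixed.
Until the proof of Theorem \ref{thm-main}, functions take values in the Euclidean space $\C^n$ and
operators act on each coordinate.
No constant depends on $n$.
The letter $\kappa$ denotes an exponent that depends only on $d$ and may change from line to line.

\subsection{Estimates at a single scale}

We first rewrite \eqref{equ-GGE} with exponential weights.

\begin{lemma}
\label{lem-Davies}
Let $q\in[p_0,2]$, $L>0$ and $t=\rho^m>0$.
If $\varphi:\Omega\to\R$ is $L/\rho$-Lipschitz and $h\in L^2$, then
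\[
\bigl\|V(\cdot,\rho)^{\frac1q-\frac12}e^\varphi T_th\bigr\|_2\leq C_L\|e^\varphi h\|_q .
\]
\end{lemma}

\begin{proof}
Since $q\leq2$, Minkowski's inequality reduces the claim to $n=1$.
For cells $Q,Q'$ of a $\rho$-partition, \eqref{equ-GGE} and H\"older's inequality give
\[
\|1_QT_t1_{Q'}h\|_2\lesssim\mu(Q)^{\frac12-\frac1{p_0}}\mu(Q')^{\frac1{p_0}-\frac1q}
\exp\bigl(-c(D-1)^{\frac m{m-1}}\bigr)\|1_{Q'}h\|_q .
\]
On $Q\cup Q'$, the function $\varphi$ varies by at most $LD$.
As $\frac m{m-1}>1$, the exponential absorbs both $e^{(L+1)D}$ and the volume ratio in
\eqref{equ-cells}.
Thus
\[
u_Q:=\bigl\|1_QV(\cdot,\rho)^{\frac1q-\frac12}e^\varphi T_th\bigr\|_2
\leq C_L'\sum_{Q'}e^{-D}v_{Q'},\qquad v_{Q'}:=\|1_{Q'}e^\varphi h\|_q .
\]
The symmetric matrix $(e^{-D})$ has bounded row sums, so
$\|u\|_{\ell^2}\leq\|u\|_{\ell^q}\leq C_L\|v\|_{\ell^q}$.
\end{proof}

With $q=2$ and $\varphi=0$ we see that the semigroup is bounded on $L^2$.
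Hence $A\geq0$ and $0\leq T_t\leq\Id$ as self-adjoint operators.

\begin{cor}
\label{cor-local}
Let $t=\rho^m>0$ and $R\geq\rho/2$.
For cells $Q,Q'$ of an $R$-partition and $f\in L^2$,
\begin{gather}
\label{equ-off}
\|1_QT_t1_{Q'}\|_{2\to2}\lesssim e^{-D},\\
\label{equ-local}
\|1_QT_tf\|_2\lesssim(R/\rho)^{d(\frac1r-\frac12)}\mu(Q)^{\frac12}
\sup_{R'\geq R}\langle f\rangle_{r,B(x_Q,R')} .
\end{gather}
\end{cor}

\begin{proof}
Apply Lemma \ref{lem-Davies} to $\varphi=-\dist(x_Q,\cdot)/R$.
The choice $q=2$ gives \eqref{equ-off}.
The choice $q=r$ gives \eqref{equ-local}, because $V(\cdot,\rho)\gtrsim(\rho/R)^d\mu(Q)$ on $Q$ and
\[
\|e^\varphi f\|_r\leq\sum_{l\geq1}e^{1-l}\|1_{B(x_Q,lR)}f\|_r
\lesssim\mu(Q)^{\frac1r}\sup_{R'\geq R}\langle f\rangle_{r,B(x_Q,R')}.\qedhere
\]
\end{proof}

Next, a trigonometric polynomial of degree $N$ in $T_t$ tolerates weights that vary at the scale
$Nt^{1/m}$.

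\begin{lemma}
\label{lem-trig}
Let $N\geq1$ be an integer, $G(x)=\sum_{|\nu|\leq N}c_\nu e^{i\nu x}$ and $t=\rho^m>0$.
If $\varphi:\Omega\to\R$ is $d/(N\rho)$-Lipschitz and $u,v\in L^2$, then
\[
|\langle G(T_t)u,v\rangle|\lesssim\|G\|_{L^\infty(\R)}\|e^\varphi u\|_2\|e^{-\varphi}v\|_2 .
\]
\end{lemma}

\begin{proof}
By truncation and dominated convergence, we may assume that $\varphi$ is bounded.
Let $\|G\|_\infty=1$, so that $|c_\nu|\leq1$.
The norm of the entire function $\Phi(z)=e^{zN\varphi}G(T_t)e^{-zN\varphi}$ depends only on $\Re z$,
and $\|\Phi(0)\|\leq1$ by the spectral theorem.
The operator $S=e^{N\varphi}T_te^{-N\varphi}$ has norm at most $C_d$ by Lemma \ref{lem-Davies}, so
\[
\|\Phi(1)\|=\Bigl\|\sum_{|\nu|\leq N}c_\nu e^{i\nu S}\Bigr\|\leq(2N+1)e^{C_dN}\leq(3e^{C_d})^N .
\]
By the three lines theorem, $\|e^\varphi G(T_t)e^{-\varphi}\|=\|\Phi(1/N)\|\leq3e^{C_d}$.
\end{proof}

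\subsection{A decreasing energy}
\label{subsec-energy}

Fix non-zero $f,g\in L^2$ such that
\[
I=\int_\Omega M^r_{HL}|f|\cdot M^s_{HL}|g|\,d\mu<\infty .
\]
For $x\in\Omega$ and $R>0$, define
\[
a(x,R)=\sup_{z\in\Omega,\ \rho>0}\Bigl(\frac{\rho}{\rho+R+\dist(x,z)}\Bigr)^d
\langle f\rangle_{r,B(z,\rho)},
\]
and define $b(x,R)$ in the same way from $g$ and $s$.

\begin{lemma}
\label{lem-a}
The function $a$ is positive and finite, $R\mapsto\log a(x,R)$ is convex, and
\begin{gather}
\label{equ-a-size}
2^{-d}\sup_{R'\geq R}\langle f\rangle_{r,B(x,R')}\leq a(x,R)\lesssim M^r_{HL}|f|(x),\\
\label{equ-a-compare}
a(x,R)\leq\max\Bigl(1,\frac{R'+\dist(x,y)}R\Bigr)^da(y,R')\qquad(x,y\in\Omega,\ R,R'>0).
\end{gather}
The same holds for $b$, with $g$ and $s$.
\end{lemma}

\begin{proof}
The lower bound in \eqref{equ-a-size} comes from $z=x$.
For the upper bound, $B(z,\rho)$ lies in $B(x,\rho+\dist(x,z))$, which has measure
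$\lesssim(1+\dist(x,z)/\rho)^dV(z,\rho)$, and $r\geq1$.
Inequality \eqref{equ-a-compare} holds for each term of the supremum, since
\[
\rho+R'+\dist(y,z)\leq\bigl(\rho+\dist(x,z)\bigr)+\bigl(R'+\dist(x,y)\bigr).
\]
As $I<\infty$, the function $M^r_{HL}|f|$ is finite somewhere, so $a$ is finite everywhere.
Finally, $\log a(x,\cdot)$ is a supremum of convex functions.
\end{proof}

By \eqref{equ-a-compare}, $a$ is non-increasing in $R$, we have $a(x,R)\leq2^da(x,2R)$, and
$\log a(\cdot,R)$ is $d/R$-Lipschitz.
Put
\[
\sigma=(b/a)^{\frac12},\qquad w=ab=\sigma^2a^2,\qquad W(R)=\int_\Omega w(x,R)\,d\mu(x)\lesssim I .
\]
Then $\log\sigma(\cdot,R)$ is $d/R$-Lipschitz too.
For a cell $Q$ of an $R$-partition, let $\sigma_Q=\sigma(x_Q,R)$ and
$w_Q=\int_Qw(x,R)\,d\mu(x)$.
By \eqref{equ-a-compare}, any two values of $a$ on $(Q\cup Q')\times[R,4R]$ have ratio at most
$(5D)^d$, and likewise for $b$.
With \eqref{equ-cells}, this gives
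\begin{equation}
\label{equ-moderate}
\sigma\lesssim D^\kappa\sigma_{Q'}\ \text{ on }(Q\cup Q')\times[R,4R],\qquad
w_Q\cong\mu(Q)\,\sigma_Q^2\,a(x_Q,R)^2,\qquad w_{Q'}\lesssim D^\kappa w_Q .
\end{equation}
The key observation is that the oscillation of $\sigma$ is paid for by the decrease of $W$.

\begin{lemma}
\label{lem-osc}
For every $R$-partition there are numbers $\delta_Q\geq0$ such that
\[
\sum_Q\delta_Qw_Q\leq4^d\bigl(W(R)-W(2R)\bigr)\qquad\text{and}\qquad
\osc_{(Q\cup Q')\times[2R,4R]}\sigma\lesssim D^\kappa(\delta_Q+\delta_{Q'})\,\sigma_{Q'} .
\]
\end{lemma}

\begin{proof}
Let $\delta(x)=\log\bigl(w(x,R)/w(x,2R)\bigr)$ and $\delta_Q=\inf_Q\delta$.
From $\log\lambda\leq\lambda-1$ and $w(x,R)\leq4^dw(x,2R)$ we get
$\delta(x)w(x,R)\leq4^d(w(x,R)-w(x,2R))$.
Integration gives the first claim.

Let $\xi,\xi'\in(Q\cup Q')\times[2R,4R]$, say $\xi\in Q\times[2R,4R]$.
For any $x\in Q$, \eqref{equ-a-compare} gives $a(\xi)\leq a(x,R)$ and $a(x,5DR)\leq a(\xi')$.
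Hence, by convexity,
\[
\log\frac{a(\xi)}{a(\xi')}\leq\log\frac{a(x,R)}{a(x,5DR)}
\leq5D\log\frac{a(x,R)}{a(x,2R)}\leq5D\,\delta(x).
\]
So $\log a$ oscillates by at most $5D(\delta_Q+\delta_{Q'})$ on $(Q\cup Q')\times[2R,4R]$.
The same is true of $\log b$, and therefore of $\log\sigma$.
The second claim now follows from the first bound in \eqref{equ-moderate}.
\end{proof}

For $j\in\Z$, let $t_j=2^{mj}$ and $\Delta_j=T_{t_j}-T_{t_{j+1}}$.

\begin{prop}
\label{prop-energy}
Let $N\geq1$ and $\sigma_j=\sigma(\cdot,2^{j+1}N)$. Then
\begin{align*}
\sup_j\|\sigma_jT_{t_j}f\|_2^2+\sum_j\|\sigma_j\Delta_jf\|_2^2&\lesssim N^{d(\frac2r-1)}I,\\
\sup_j\|\sigma_j^{-1}T_{t_j}g\|_2^2+\sum_j\|\sigma_j^{-1}\Delta_jg\|_2^2&\lesssim N^{d(\frac2s-1)}I .
\end{align*}
\end{prop}

\begin{proof}
Exchanging $(f,r)$ and $(g,s)$ turns $\sigma$ into $\sigma^{-1}$, so we only prove the first
inequality.
Put $K=N^{d(\frac2r-1)}$.
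Fix $j$, let $R=2^jN$ and take an $R$-partition.
Write $h=T_{t_j}f$ and $P=T_{t_{j+1}-t_j}$, so that $Ph=T_{t_{j+1}}f$.
The $m$-th roots of $t_j$, $t_{j+1}$ and $t_{j+1}-t_j$ lie in $[2^j,2^{j+1}]$, so Corollary
\ref{cor-local} applies to these three times, with $R/\rho\leq N$.
By \eqref{equ-local}, \eqref{equ-a-size} and \eqref{equ-moderate},
\begin{equation}
\label{equ-size}
\sigma_Q^2\bigl(\|1_Qh\|_2^2+\|1_QPh\|_2^2\bigr)\lesssim Kw_Q .
\end{equation}
Summing over $Q$, we find that $u=\sigma_jh$ and $v=\sigma_jPh$ satisfy
\begin{equation}
\label{equ-total}
\|u\|_2^2+\|v\|_2^2\lesssim KW(R)\lesssim KI .
\end{equation}

Let $\eta=v-Pu=(\sigma_jP-P\sigma_j)h$. Expanding the scalar products gives
\[
\|u\|_2^2-\|v\|_2^2-\|u-v\|_2^2=2\langle Pu,u-Pu\rangle+2\|\eta\|_2^2+2\Re\langle\eta,u-2v\rangle .
\]
The first term on the right is non-negative because $0\leq P\leq\Id$. Hence
\begin{equation}
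\label{equ-step}
\|\sigma_j\Delta_jf\|_2^2=\|u-v\|_2^2\leq\|u\|_2^2-\|v\|_2^2+2|\langle\eta,u-2v\rangle| .
\end{equation}

A commutator does not change when a constant is subtracted from $\sigma_j=\sigma(\cdot,2R)$.
So \eqref{equ-off} and Lemma \ref{lem-osc} give
\[
\|1_Q(\sigma_jP-P\sigma_j)1_{Q'}\|_{2\to2}\lesssim D^\kappa e^{-D}(\delta_Q+\delta_{Q'})\,\sigma_{Q'} .
\]
By \eqref{equ-size} and \eqref{equ-moderate},
\[
\sigma_{Q'}\|1_{Q'}h\|_2\,\|1_Q(u-2v)\|_2\lesssim K(w_Qw_{Q'})^{\frac12}
\lesssim KD^\kappa\min(w_Q,w_{Q'}).
\]
Summing over pairs of cells with \eqref{equ-cells}, we obtain
\begin{equation}
\label{equ-error-1}
|\langle\eta,u-2v\rangle|\lesssim K\sum_{Q,Q'}D^\kappa e^{-D}(\delta_Qw_Q+\delta_{Q'}w_{Q'})
\lesssim K\sum_Q\delta_Qw_Q .
\end{equation}
It remains to replace $\sigma_j$ by $\sigma_{j+1}=\sigma(\cdot,4R)$ in $v$.
Lemma \ref{lem-osc} with $Q'=Q$ gives $|\sigma_{j+1}^2-\sigma_j^2|\lesssim\delta_Q\sigma_Q^2$ on $Q$.
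So by \eqref{equ-size},
\begin{equation}
\label{equ-error-2}
\bigl|\|\sigma_{j+1}Ph\|_2^2-\|v\|_2^2\bigr|\lesssim K\sum_Q\delta_Qw_Q .
\end{equation}

By Lemma \ref{lem-osc}, both errors are $\lesssim K(W(2^jN)-W(2^{j+1}N))$.
Thus \eqref{equ-step}, \eqref{equ-error-1} and \eqref{equ-error-2} say that, for a constant $C$
independent of $j$ and $N$,
\[
\|\sigma_j\Delta_jf\|_2^2\leq\mathcal E_j-\mathcal E_{j+1},\qquad\text{where}\quad
\mathcal E_j=\|\sigma_jT_{t_j}f\|_2^2+CK\,W(2^jN).
\]
Since $0\leq\mathcal E_j\lesssim KI$ by \eqref{equ-total}, summation over $j$ ends the proof.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm-bilinear}]
We may assume that $\|F_k\|_{\Hor^\beta_2}\leq1$ for all $k$, that $f,g\neq0$ and that $I<\infty$.
Let $\psi(\lambda)=e^{-\lambda}-e^{-2^m\lambda}$, so that $\Delta_j=\psi(t_jA)$.
Choose $0\leq\phi\in C_c^\infty(0,\infty)$ with $\sum_j\phi(t_j\lambda)=1$ for $\lambda>0$.
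Define $G_{k,j}$ on $[-\pi,\pi]$ by
\[
G_{k,j}(e^{-\lambda})=\phi(\lambda)F_k(\lambda/t_j)\,\psi(\lambda)^{-2}\quad(\lambda>0),
\qquad G_{k,j}=0\ \text{ outside }(0,1).
\]
Then $\phi(t_jA)F_k(A)=\Delta_jG_{k,j}(T_{t_j})\Delta_j$.
The $G_{k,j}$ are supported in a fixed compact subset of $(0,1)$.
They are uniformly bounded in $W^\beta_2$, since $\psi$ is smooth and positive on the support of
$\phi$ and the change of variables is smooth there.
For $N=1,2,4,\ldots$, let $G_{k,j,N}$ be the part of the Fourier series of $G_{k,j}$ with
frequencies $N/2<|\nu|+1\leq N$.
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{equ-blocks}
\|G_{k,j,N}\|_\infty\lesssim N^{\frac12-\beta},\qquad G_{k,j}=\sum_NG_{k,j,N}\ \text{ uniformly.}
\end{equation}
As $t\to\infty$, $T_t$ tends strongly to the projection onto $\ker A$.
So the spectral theorem gives
\[
\langle F_k(A)f_k,g_k\rangle=F_k(0)\lim_{j\to\infty}\langle T_{t_j}f_k,T_{t_j}g_k\rangle
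+\sum_j\sum_N\langle G_{k,j,N}(T_{t_j})\Delta_jf_k,\Delta_jg_k\rangle .
\]
The moduli of the first terms sum over $k$ to at most
$\sup_j\|\sigma_jT_{t_j}f\|_2\|\sigma_j^{-1}T_{t_j}g\|_2$.
This is $\lesssim I$ by Proposition \ref{prop-energy} with $N=1$.
Now fix $N$ and take the weights $\sigma_j$ belonging to this $N$.
Lemma \ref{lem-trig} applies with $\rho=2^j$ and $\varphi=\log\sigma_j$.
Together with the Cauchy--Schwarz inequality and Proposition \ref{prop-energy}, it yields
\[
\sum_{j,k}|\langle G_{k,j,N}(T_{t_j})\Delta_jf_k,\Delta_jg_k\rangle|
\lesssim N^{\frac12-\beta}\sum_j\|\sigma_j\Delta_jf\|_2\|\sigma_j^{-1}\Delta_jg\|_2
\lesssim N^{\frac12-\beta+d(\frac1r+\frac1s-1)}I .
\]
The exponent of $N$ is negative, so we can sum over $N=1,2,4,\ldots$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since $p_Y\leq2\leq q_Y$,
\[
\alpha(p,p_Y,q_Y)=\frac1{\min(p,p_Y)}+\frac1{\min(p',q_Y')}-1 .
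\]
We can therefore choose $p_0<r<\min(p,p_Y)$ and $p_0<s<\min(p',q_Y')$ with
$\beta>d(\frac1r+\frac1s-1)+\frac12$.
By \eqref{fact-power}, $Y^r=(Y^{p_Y})^{r/p_Y}$ is a UMD lattice.
Theorem \ref{thm-MHL} for $L^{p/r}(\Omega;Y^r)$ says that $M^r_{HL}$ is bounded on $L^p(\Omega;Y)$.
In the same way, $M^s_{HL}$ is bounded on $L^{p'}(\Omega;Y')$.

Let $f_k\in(L^2\cap L^p)(\Omega)\otimes Y$, $g_k\in(L^2\cap L^{p'})(\Omega)\otimes Y'$ and
$\|F_k\|_{\Hor^\beta_2}\leq1$ for $k=1,\ldots,n$.
Apply Theorem \ref{thm-bilinear} to $f(\cdot,\omega')$ and $g(\cdot,\omega')$ for almost every
$\omega'\in\Omega'$, and integrate over $\Omega'$:
\[
\Bigl|\sum_k\int_{\Omega\times\Omega'}F_k(A)f_k\cdot\overline{g_k}\Bigr|
\lesssim\int_{\Omega\times\Omega'}M^r_{HL}|f|\cdot M^s_{HL}|g|
\lesssim\bigl\||f|\bigr\|_{L^p(\Omega;Y)}\bigl\||g|\bigr\|_{L^{p'}(\Omega;Y')} .
\]
The functions $g$ in question include all simple $Y'(\ell^2_n)$-valued functions with support of
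finite measure.
Since $Y(\ell^2_n)'=Y'(\ell^2_n)$, the converse of H\"older's inequality gives \eqref{equ-square}
for these $f_k$.
The case $n=1$ is the $\Hor^\beta_2$ calculus, and \eqref{equ-square} extends to all
$f_k\in L^p(\Omega;Y)$ by density.

Finally, under classical Gaussian estimates we have $p_0=1$.
Then \eqref{fact-power}, applied to $Y$ and $Y'$, provides admissible exponents $p_Y$ and $q_Y$ for
every UMD lattice $Y$.
\end{proof}

\section{Examples}
\label{sec-examples}

\paragraph{Lebesgue spaces}
Let $Y=L^q(\Omega')$ with $p_0<q<p_0'$.
All $p_Y\in(p_0,\min(q,2))$ and $q_Y\in(\max(q,2),p_0')$ are admissible, since the powers in
Theorem \ref{thm-main} are then reflexive Lebesgue spaces.
We recover the calculus on $L^p(\Omega;L^q(\Omega'))$ of \cite[Corollary 4.13]{DKK}, for
\[
\beta>\Bigl(\max\Bigl(\frac1p,\frac1q,\frac12\Bigr)-\min\Bigl(\frac1p,\frac1q,\frac12\Bigr)\Bigr)d
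+\frac12 .
\]

\paragraph{Semigroups without positivity}
Consider the self-adjoint elliptic operators in divergence form on $\R^d$, of order $m$ and with
bounded measurable coefficients, described in \cite[Subsection 5.3]{DKK}.
For $m>d$ they satisfy \eqref{equ-GGE} with $p_0=1$, but their semigroups are in general not
positive when $m>2$.
They are treated there for $Y=L^q(\Omega')$.
Theorem \ref{thm-main} applies to them for every UMD lattice $Y$.

\section{Concluding remarks}
\label{sec-concluding}

The smoothness of the multipliers was used only in \eqref{equ-blocks}.
Suppose that $|F(0)|+\sup_R\|\phi F(R\,\cdot)\|_{C^\gamma}$ is finite, where $C^\gamma$ is a
H\"older space.
Then Jackson's approximation theorem gives a decomposition into trigonometric polynomials of degree
at most $N$ as in \eqref{equ-blocks}, with the bound $N^{-\gamma}$.
So Theorem \ref{thm-main} also holds for this class whenever $\gamma>\alpha(p,p_Y,q_Y)\cdot d$.

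We have kept the hypothesis of \cite{DKK} that $Y^{p_Y}$ and $(Y')^{q_Y'}$ are UMD.
It serves only to bound $M^r_{HL}$ and $M^s_{HL}$.
For $p_0>1$, our argument does not decide whether convexity and concavity alone are enough.

The variant \cite[Theorem 1.4]{DKK}, which reaches $\beta>\frac{d+1}2$ under an additional
dispersive estimate, is a separate result and is not reproved here.
Its positivity hypothesis is used only to produce an $\HI$ calculus, so by Theorem \ref{thm-main}
it can be dropped.

\end{document}
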